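\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\drop}{drop}

\begin{document}

\title[Positivity of integrals of orthogonal polynomials]{Positivity of integrals of products of Laguerre and Meixner--Pollaczek polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

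\begin{abstract}
We give necessary and sufficient conditions for the nonnegativity of the integrals
$\int_0^\infty x^\al e^{-x}\prod_jL^{(\al)}_{n_j}(\la_jx)\,dx$, for any number of factors and every $\al\ge1$.
In particular, the Laguerre functions have nonnegative linearization coefficients when $\al\ge1$.
We solve the same problem for Meixner--Pollaczek polynomials, where the answer depends on a polygon inscribed in a circle.
We also find all multi-affine polynomials $p$ in three variables for which some power $p^{-\beta}$ has nonnegative Taylor coefficients.
If one $\beta>0$ has this property then every $\beta\ge2$ has it, and the number $2$ is best possible.
As an application we prove Straub's conjecture on Szeg\H{o}'s rational function for a half-line of parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1933 Szeg\H{o} \cite{Sze} answered a question of Friedrichs and Lewy by proving that the reciprocal of
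$(1-t_1)(1-t_2)+(1-t_1)(1-t_3)+(1-t_2)(1-t_3)$ has positive Taylor coefficients.
Up to a constant factor, these coefficients are the case $m=3$, $\al=0$, $\la_j=1/3$ of the integrals
\begin{equation}\label{eqJ}
J(\n)=\frac1{\Gamma(\al+1)}\int_0^\infty x^\al e^{-x}\prod_{j=1}^mL^{(\al)}_{n_j}(\la_jx)\,dx,\qquad \n=(n_1,\ldots,n_m),
\end{equation}
where the $L_n^{(\al)}$ are the Laguerre polynomials. Szeg\H{o} showed more generally that $J(\n)\ge0$ when $\la_j=1/m$ and $\al\ge-1/2$.
Askey and his collaborators returned to these integrals in the 1970s, see \cite{Ask,AG72}.
For three factors, Askey and Gasper \cite{AG77} proved nonnegativity when $\la_j=1/2$ and $\al\ge(\sqrt{17}-5)/2$, and Koornwinder \cite{Koo} proved it when
$(\la_1,\la_2,\la_3)=(\la,1-\la,1)$, $0\le\la\le1$, and $\al\ge0$.
Repeated use of Koornwinder's theorem gives $J(\n)\ge0$ for $\al\ge0$ whenever
\begin{equation}\label{eqsplit}
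\text{the $\la_j$ can be divided into two groups, each with sum at most $1$.}
\end{equation}
Related results and elementary proofs are in \cite{AIK,GRZ,IT}.

The combinatorial side of the subject is well developed. Foata and Zeilberger \cite{FZ} and Zeng \cite{Zen} interpreted linearization coefficients
of Laguerre and Meixner--Pollaczek polynomials by derangements. Ismail, Kasraoui and Zeng \cite{IKZ} derived such interpretations from a system of
difference equations, and they treated \eqref{eqJ} with arbitrary $\la_j$. When $0<\la_j<1$, however, their weighted permutations carry both signs,
so the interpretation does not decide the sign of $J(\n)$.

Condition \eqref{eqsplit} misses a basic case. The Laguerre functions $e^{-x/2}L_n^{(\al)}(x)$ form an orthogonal basis of $L^2(x^\al dx)$, and their
linearization coefficients are positive multiples of
\begin{equation}\label{eq32}
\int_0^\infty x^\al e^{-3x/2}L^{(\al)}_{n_1}(x)L^{(\al)}_{n_2}(x)L^{(\al)}_{n_3}(x)\,dx .
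\end{equation}
This is the case $\la_1=\la_2=\la_3=2/3$. For $\al=0$ these integrals were studied by Gillis and Shimshoni \cite{GS}, and they take both signs.
The theorems of Szeg\H{o} and of Askey and Gasper have $e^{-3x}$ and $e^{-2x}$ in place of $e^{-3x/2}$.

In this paper we replace these sufficient conditions by a complete answer for $\al\ge1$. For $\la_j\ge0$ we prove that $J(\n)\ge0$ for all $\n$ if and only if
\begin{equation}\label{eqLagcond}
\max_j\la_j\le1\quad\text{and}\quad\la_1+\cdots+\la_m\le2 .
\end{equation}
In particular \eqref{eq32} is nonnegative for all $\al\ge1$, so the Laguerre functions themselves have a positive convolution structure.

We next consider the Meixner--Pollaczek polynomials, of which the Laguerre polynomials are a limiting case.
We integrate a product of $m$ polynomials $P^{(\beta/2)}_{n_j}(x;\ph_j)$ against the weight function belonging to a further angle $\psi$.
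For $\beta\ge2$ all these integrals are nonnegative if and only if
\begin{equation}\label{eqMPcond}
\sum_{j=1}^m\arccos(\cos\ph_j\cos\omega_j)\ \ge\ \pi-2\psi+\sum_{j=1}^m\ph_j
\end{equation}
for all $\omega_j\ge0$ with sum $\pi$. We also locate the extremal $\omega_j$. In the main case they come from the polygon with sides $\tan\ph_j$ inscribed in a circle.

For three factors, the generating function of either family of integrals is a power $p^{-\beta}$ of a polynomial $p$ that is \emph{multi-affine},
that is, of degree at most one in each variable. The positivity of such power series has been studied in its own right.
Scott and Sokal \cite{SS} extended Szeg\H{o}'s theorem to spanning-tree polynomials, determinants and quadratic forms by means of complete monotonicity.
Straub \cite{Str} conjectured the exact range of positivity of $1/p$ for symmetric multi-affine $p$ in three variables, and Straub and Zudilin \cite{SZ} proved that his conditions are necessary.
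We treat every real multi-affine $p$ in three variables with $p(0)=1$, a family with seven parameters.
We give explicit inequalities which are necessary for $p^{-\beta}$ to have nonnegative coefficients for even one $\beta>0$, and sufficient for all $\beta\ge2$.
The threshold $2$ cannot be lowered, either here or in \eqref{eqMPcond}.
For $\beta<2$ our results are partial: we prove Straub's conjecture for a half-line of parameters, but not in full.

Necessity comes in each case from Pringsheim's theorem. For sufficiency we observe that, on the critical boundary, $p^{-\beta}$ is the generating function of the Gegenbauer polynomials
evaluated on a three-dimensional torus in the sphere $S^5$. The passage from three factors to $m$ factors corresponds to cutting a polygon into triangles.

Section~2 contains the general tools, and Section~3 the classification in three variables.
The Laguerre and Meixner--Pollaczek integrals, with their combinatorial meaning, are the subject of Sections~4 and~5.
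Section~6 is devoted to Straub's conjecture. The key step, Lemma~\ref{lemkey}, is proved in Section~7.
Our notation for special functions is that of \cite{AAR,KLS}.

\section{Power series with nonnegative coefficients}

We write $F\succeq0$ if all Taylor coefficients of $F$ at the origin are nonnegative, and we put $\bt^{\n}=t_1^{n_1}\cdots t_m^{n_m}$.
The property $F\succeq0$ is not affected by a \emph{rescaling} $t_j\mapsto r_jt_j$ with $r_j>0$.
In formulas with three variables, $j$ and $k$ denote the two elements of $\{1,2,3\}$ other than $i$.

\begin{lem}\label{lemPri}
Let $p$ be a real polynomial in $m$ variables with $p(0)=1$, and assume that $p^{-\beta}\succeq0$ for some $\beta>0$. Let $\br\in[0,\infty)^m$.
If $f(u)=p(u\br)$ is not constant, then one of the zeros of $f$ of least modulus is positive.
\end{lem}

\begin{proof}
The series $f^{-\beta}$ has nonnegative coefficients, and its radius of convergence $R$ is the least modulus of a zero of $f$.
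By Pringsheim's theorem $u=R$ is a singular point of $f^{-\beta}$. Hence $f(R)=0$.
\end{proof}

All our sufficiency results rest on the next lemma. Given nonnegative numbers $d_i$ and $A_i$, $1\le i\le3$, we set
\begin{equation}\label{eqY}
Y=\sum_{i=1}^3(d_it_i+A_it_jt_k),\qquad \sigma=\sum_{i=1}^3\sqrt{d_iA_i},
\end{equation}
and we define polynomials $G_N^\beta$ in $t_1,t_2,t_3$ by
\begin{equation}\label{eqG}
\bigl(1-Yz+\sigma^2t_1t_2t_3\,z^2\bigr)^{-\beta}=\sum_{N=0}^\infty G_N^\beta\,z^N .
\end{equation}

\begin{lem}\label{lemkey}
If $\beta\ge2$, then $G_N^\beta\succeq0$ for all $N$.
\end{lem}

The proof is given in Section~\ref{seckey}.

\begin{prop}\label{propkey}
If $d_i\ge0$, $A_i\ge0$ and $b\le\sigma^2$, then $(1-Y+b\,t_1t_2t_3)^{-\beta}\succeq0$ for all $\beta\ge2$.
\end{prop}

\begin{proof}
Let $p=1-Y+\sigma^2t_1t_2t_3$. Every monomial of $G_N^\beta$ has degree at least $N$, so we may put $z=1$ in \eqref{eqG}. This gives $p^{-\beta}\succeq0$ for all $\beta\ge2$.
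Now take $\ep=\sigma^2-b$ in
\begin{equation}\label{eqlowerb}
(p-\ep\,t_1t_2t_3)^{-\beta}=\sum_{l=0}^\infty\frac{(\beta)_l}{l!}\,(\ep\,t_1t_2t_3)^l\,p^{-\beta-l}.
\end{equation}
Each term on the right has nonnegative coefficients.
\end{proof}

\section{Multi-affine polynomials in three variables}

Every real multi-affine polynomial in three variables with constant term $1$ can be written in exactly one way as
\begin{equation}\label{eqp}
p=\prod_{i=1}^3(1-d_it_i)-\sum_{i=1}^3s_it_jt_k(1-d_it_i)-\tau\,t_1t_2t_3 .
\end{equation}
Expanding the products we get $p=1-\sum_i(d_it_i+A_it_jt_k)+b\,t_1t_2t_3$, where
\begin{equation}\label{eqAb}
A_i=s_i-d_jd_k,\qquad b=2d_1d_2d_3+\sum_{i=1}^3d_iA_i-\tau .
\end{equation}
When all $d_i\ge0$ and all $s_i>0$, we introduce the angles
\begin{equation}\label{eqgamma}
\gamma_i=\arccos\min\Bigl\{1,\sqrt{d_jd_k/s_i}\Bigr\}\in[0,\pi/2],\qquad\gamma=\gamma_1+\gamma_2+\gamma_3 .
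\end{equation}
A rescaling replaces $d_i,s_i,\tau$ by $r_id_i,\ r_jr_ks_i,\ r_1r_2r_3\tau$. It preserves the $\gamma_i$ and the ratio $\tau/\sqrt{s_1s_2s_3}$,
and we can use it to make $s_1=s_2=s_3=1$.

\begin{lem}\label{lemeasy}
Let $\beta>0$.
\begin{enumerate}
\item[(a)] If all $d_i$, all $s_i$ and $\tau$ are nonnegative, then $p^{-\beta}\succeq0$.
\item[(b)] The property $p^{-\beta}\succeq0$ is preserved when the $d_i$ are increased and the $s_i$ and $\tau$ are kept fixed.
\end{enumerate}
\end{lem}

\begin{proof}
With $u_i=t_i/(1-d_it_i)$ we have
\[
p^{-\beta}=\prod_{i=1}^3(1-d_it_i)^{-\beta}\,\Bigl(1-\sum_{i=1}^3s_iu_ju_k-\tau u_1u_2u_3\Bigr)^{-\beta},
\]
which proves (a). Let $\ep_i\ge0$. If we substitute $t_i/(1-\ep_it_i)$ for $t_i$ in this formula and multiply by $\prod_i(1-\ep_it_i)^{-\beta}$,
then $d_i$ is replaced by $d_i+\ep_i$. Both operations preserve nonnegativity of the coefficients, and (b) follows.
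\end{proof}

The operation in (b) is a positivity preserving operator of the kind used by Straub \cite{Str} and by Kauers and Zeilberger \cite{KZ}.

\begin{lem}\label{lemwitness}
Let $s_1=s_2=s_3=1$ and $d_i\ge0$.
\begin{enumerate}
\item[(a)] If all $A_i\ge0$, then $b-\sigma^2=2\cos\gamma-\tau$.
\item[(b)] If all $d_i>0$, $\gamma>\pi$ and $\tau<2\cos\gamma$, then there is $\br\in(0,\infty)^3$ such that $p(u\br)>0$ for $0\le u\le1$ and $p(-\br)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
When all $A_i\ge0$ we have $\cos\gamma_i=\sqrt{d_jd_k}$ and $\sin\gamma_i=\sqrt{A_i}$. The addition formulas give
\begin{equation}\label{eqcossin}
\cos\gamma=d_1d_2d_3-\sum_{i=1}^3\sqrt{d_jA_jd_kA_k},\qquad
\sin\gamma=\sigma\sqrt{d_1d_2d_3}-\sqrt{A_1A_2A_3}.
\end{equation}
The first identity and \eqref{eqAb} prove (a).

In (b), the inequality $\gamma>\pi$ forces all $\gamma_i>0$. Hence all $A_i>0$, and $b>\sigma^2$ by (a).
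Since $\pi<\gamma\le3\pi/2$, the second identity in \eqref{eqcossin} shows that $\kappa=\sqrt{A_1A_2A_3/(d_1d_2d_3)}$ is greater than $\sigma$.
At the point $t_i=u\sqrt{A_i/d_i}$ we find
\[
p=1-\sigma u-\sigma\kappa u^2+b\kappa u^3=(1-\sigma u)(1-\sigma\kappa u^2)+(b-\sigma^2)\kappa u^3 .
\]
Let $u_0=(\sigma\kappa)^{-1/2}$, so that $u_0<1/\sigma$. The last expression is positive for $0\le u\le u_0$ and negative for $u=-u_0$.
We take $r_i=u_0\sqrt{A_i/d_i}$.
\end{proof}

\begin{thm}\label{thm3}
For the polynomial \eqref{eqp} the following statements are equivalent.
\begin{enumerate}
\item[(i)] $p^{-\beta}\succeq0$ for some $\beta>0$.
\item[(ii)] $p^{-\beta}\succeq0$ for all $\beta\ge2$.
\item[(iii)] All $d_i\ge0$, all $s_i\ge0$, and
\begin{equation}\label{eqcrit}
\tau\ \ge\ 2\sqrt{s_1s_2s_3}\,\cos\bigl(\max\{\pi,\gamma\}\bigr),
\end{equation}
where the right-hand side is read as $0$ if $s_1s_2s_3=0$.
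\end{enumerate}
\end{thm}

\begin{proof}
It is clear that (ii) implies (i).

\emph{(i) implies (iii).} The coefficient of $t_i$ in $p^{-\beta}$ is $\beta d_i$, so $d_i\ge0$. By Lemma~\ref{lemeasy}(b) we are free to increase the $d_i$.
Suppose that $s_3<0$, and increase $d_1$ and $d_2$ to a common value $d$. Then $p(u,u,0)=(1-du)^2-s_3u^2$ has no real zero, contrary to Lemma~\ref{lemPri}.
By symmetry all $s_i\ge0$.

We next show that $\tau\ge-2\sqrt{s_1s_2s_3}$. Assume that $\tau<0$. Fix $\br\in(0,\infty)^3$, and increase the $d_i$ so that the products $d_ir_i$ have a common value $d$. Then
\[
p(u\br)=u^3g(1/u-d),\qquad g(\nu)=\nu^3-S\nu-T,
\]
with $S=\sum_is_ir_jr_k$ and $T=\tau r_1r_2r_3<0$. If $4S^3<27T^2$, then $g$ has one negative zero and two nonreal zeros with positive real part.
So $p(u\br)$ has zeros with $|1/u|>d$, while any positive zero satisfies $1/u<d$. This contradicts Lemma~\ref{lemPri}. Therefore $27T^2\le4S^3$ for every $\br$.
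Choosing $\br$ with $r_jr_k=1/(s_i+\ep)$ we get $\tau^2\le4\prod_i(s_i+\ep)$, and we let $\ep\to0$.

It remains to treat the case where all $s_i>0$ and $\gamma>\pi$. Rescale so that $s_i=1$, and add a small $\ep>0$ to each $d_i$.
The new value of $\gamma$ still exceeds $\pi$, so Lemmas~\ref{lemPri} and \ref{lemwitness}(b) give $\tau\ge2\cos\gamma$ for this value. Again we let $\ep\to0$.

\emph{(iii) implies (ii).} By Lemma~\ref{lemeasy}(a) we may assume that $\tau<0$. Then all $s_i>0$, and we rescale so that $s_i=1$.
If $\gamma>\pi$, then all $A_i>0$, and Lemma~\ref{lemwitness}(a) turns \eqref{eqcrit} into $b\le\sigma^2$. So Proposition~\ref{propkey} applies.

If $\gamma\le\pi$, then \eqref{eqcrit} says that $\tau\ge-2$. Replace each $d_i$ by $ud_i$, $0\le u\le1$, and write $\gamma(u)$ for the resulting angle.
This is a continuous function with $\gamma(0)=3\pi/2$. Let $u_0$ be the least $u$ with $\gamma(u)=\pi$.
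For $u<u_0$ all $A_i$ are positive, so they are nonnegative at $u_0$. Lemma~\ref{lemwitness}(a) gives $b\le\sigma^2$ at $u_0$, and Proposition~\ref{propkey} applies there.
We return to $u=1$ by Lemma~\ref{lemeasy}(b).
\end{proof}

\begin{rem}\label{remsharp}
The number $2$ in (ii) is best possible. Take $d_i=\delta>0$, $A_i=1$ and $b=9\delta$. Then (ii) holds by Proposition~\ref{propkey}.
The coefficient of $t_1t_2t_3$ in $p^{-\beta}$ is
\[
3\beta(\beta-2)\,\delta+\beta(\beta+1)(\beta+2)\,\delta^3 ,
\]
and for any given $\beta\in(0,2)$ this is negative when $\delta$ is small.
\end{rem}

Let $e_1,e_2,e_3$ be the elementary symmetric functions of $t_1,t_2,t_3$. The polynomial $1-e_1+ae_2+be_3$ has $d_i=1$, $s_i=1-a$ and $\tau=2-3a-b$.
Here $\gamma\ge\pi$ exactly when $a\le-3$, and $\sigma^2=-9a$ in that case. Theorem~\ref{thm3} takes the following form.

\begin{cor}\label{corsym}
Let $\beta\ge2$. Then $(1-e_1+ae_2+be_3)^{-\beta}\succeq0$ if and only if $a\le1$ and
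\[
b\le\begin{cases}2-3a+2(1-a)^{3/2},&-3\le a\le1,\\ -9a,&a\le-3.\end{cases}
\]
\end{cor}

For $\beta=1$, the necessity of $a\le1$ and $b\le2-3a+2(1-a)^{3/2}$ is due to Straub and Zudilin \cite{SZ}.

\section{Integrals of products of Laguerre polynomials}

Let $\al>-1$ and $\beta=\al+1$. The Laguerre polynomials have the generating function
\begin{equation}\label{eqLaggf}
\sum_{n=0}^\infty L_n^{(\al)}(x)t^n=(1-t)^{-\beta}\exp\Bigl(\frac{-xt}{1-t}\Bigr),
\end{equation}
and they are orthogonal with respect to $x^\al e^{-x}dx$ on $(0,\infty)$. We shall use the multiplication formula
\begin{equation}\label{eqmult}
L_n^{(\al)}(cx)=\sum_{l=0}^n\binom{n+\al}{n-l}c^l(1-c)^{n-l}L_l^{(\al)}(x),
\end{equation}
whose coefficients are nonnegative for $0\le c\le1$. By \eqref{eqLaggf}, the integrals \eqref{eqJ} have the generating function
\begin{equation}\label{eqJgf}
\sum_{\n}J(\n)\bt^{\n}=p^{-\beta},\qquad p=\prod_{j=1}^m(1-t_j)\,\Bigl(1+\sum_{j=1}^m\frac{\la_jt_j}{1-t_j}\Bigr).
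\end{equation}

\begin{thm}\label{thmLag}
Let $\al\ge1$ and $\la_1,\ldots,\la_m\ge0$. Then $J(\n)\ge0$ for all $\n$ if and only if \eqref{eqLagcond} holds.
Condition \eqref{eqLagcond} is necessary for every $\al>-1$.
\end{thm}

\begin{proof}
Let $\Lambda=\la_1+\cdots+\la_m$. The coefficient of $t_j$ in \eqref{eqJgf} is $\beta(1-\la_j)$, and
\[
p(u,\ldots,u)=(1-u)^{m-1}\bigl(1+(\Lambda-1)u\bigr).
\]
If $\Lambda>2$, the only zero of least modulus is $-1/(\Lambda-1)$. So the necessity follows from Lemma~\ref{lemPri}.

Conversely, assume \eqref{eqLagcond}. The cases $m<3$ are contained in the case $m=3$, with some $\la_j$ and $n_j$ equal to zero.
Let $m=3$. By \eqref{eqmult} we may increase the $\la_j$, keeping them at most $1$, until $\Lambda=2$. Then \eqref{eqJgf} becomes
\[
p=1-\sum_{i=1}^3(1-\la_i)(t_i+t_jt_k)+t_1t_2t_3 .
\]
Here $d_i=A_i=1-\la_i$, $\sigma=1$ and $b=1$, so $p^{-\beta}\succeq0$ by Proposition~\ref{propkey}.

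For $m\ge4$ we use induction. Let $\la_1$ and $\la_2$ be the two smallest parameters. Their sum $\la$ is at most $1$.
If $\la=0$, the first two factors are positive constants. Otherwise we write
\[
L^{(\al)}_{n_1}(\la_1x)L^{(\al)}_{n_2}(\la_2x)=\sum_{n=0}^{n_1+n_2}c_nL_n^{(\al)}(\la x).
\]
By orthogonality, $c_n$ is a positive multiple of the integral $J(n_1,n_2,n)$ with parameters $(\la_1/\la,\la_2/\la,1)$. Hence $c_n\ge0$.
So $J(\n)$ is a nonnegative combination of integrals with the $m-1$ parameters $\la,\la_3,\ldots,\la_m$, which again satisfy \eqref{eqLagcond}.
\end{proof}

We now apply this to the Laguerre functions, normalized by
\[
R_n(x)=e^{-x/2}L_n^{(\al)}(x)/L_n^{(\al)}(0).
\]
For $\al\ge0$ it is classical that $|R_n(x)|\le1$ on $[0,\infty)$.

\begin{cor}\label{corconv}
Let $\al\ge1$, and let $\mu_1,\mu_2,\mu_3$ be positive numbers, each at most the sum of the other two. Then
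\begin{equation}\label{eqconv}
R_k(\mu_1x)R_l(\mu_2x)=\sum_{n=0}^\infty g_nR_n(\mu_3x),\qquad g_n\ge0,\quad\sum_{n=0}^\infty g_n=1,
\end{equation}
uniformly for $x\ge0$.
\end{cor}

\begin{proof}
The expansion holds in $L^2(x^\al dx)$ with
\[
g_n=\frac{\mu_3^{\beta}}{\Gamma(\beta)}\int_0^\infty R_k(\mu_1x)R_l(\mu_2x)\,e^{-\mu_3x/2}L_n^{(\al)}(\mu_3x)\,x^\al dx .
\]
Let $\mu=\mu_1+\mu_2+\mu_3$. After a change of variable, $g_n$ is a positive multiple of $J(k,l,n)$ with $\la_j=2\mu_j/\mu$. So $g_n\ge0$ by Theorem~\ref{thmLag}.
By \eqref{eqLaggf}, $\sum_ng_nz^n$ is a linear combination of the functions
\[
(1-z)^h\bigl(\mu-(\mu-2\mu_3)z\bigr)^{-\beta-h},\qquad0\le h\le k+l,
\]
which are analytic in a disc of radius greater than $1$. Hence the $g_n$ decay geometrically, and the series in \eqref{eqconv} converges uniformly.
Setting $x=0$ gives $\sum_ng_n=1$.
\end{proof}

With $\mu_1=\mu_2=\mu_3$, the corollary shows that the absolutely convergent series $\sum a_nR_n$ form a Banach algebra under pointwise multiplication, with norm $\sum|a_n|$.

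\begin{rem}
The degenerate triangles in Corollary~\ref{corconv} are covered by Koornwinder's theorem \cite{Koo}. For integer $\al$ they correspond to products of spherical functions on Heisenberg groups, see Voit \cite{Voi}.
For odd integers $\al$, nondegenerate triangles arise in the same way from groups of Heisenberg type with a center of dimension at least two, whose spherical functions are described in \cite{DR}.
We know of no earlier result for nondegenerate triangles and general $\al$.
\end{rem}

\begin{rem}\label{remperm}
Distribute $n_1+\cdots+n_m$ distinct objects into boxes of sizes $n_1,\ldots,n_m$. For a permutation $w$ of the objects, let $\cyc(w)$ be its number of cycles,
and let $f_j(w)$ be the number of objects of box $j$ that stay in box $j$. By \cite[Theorem~4.2]{IKZ},
\[
n_1!\cdots n_m!\,J(\n)=\sum_w\beta^{\cyc(w)}\prod_{j=1}^m(1-\la_j)^{f_j(w)}(-\la_j)^{n_j-f_j(w)} .
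\]
For $\beta\ge2$, Theorem~\ref{thmLag} says exactly when all these signed sums are nonnegative.
For example, with three boxes of any sizes,
\[
\sum_w\beta^{\cyc(w)}(-2)^{\#\{\text{objects that change box}\}}\ge0\qquad(\beta\ge2).
\]
With one object in each box this sum equals $\beta(\beta^2+12\beta-16)$. Hence Theorem~\ref{thmLag} and Corollary~\ref{corconv} are false for $\al<2\sqrt{13}-7=0.211\ldots$.
We do not know the least $\al$ for which they hold.
\end{rem}

\section{Integrals of products of Meixner--Pollaczek polynomials}

\subsection{The generating function}
Let $\beta>0$ and $0<\ph<\pi$. The Meixner--Pollaczek polynomials $P_n(x;\ph)=P_n^{(\beta/2)}(x;\ph)$ are defined by \cite[\S9.7]{KLS}
\begin{equation}\label{eqMPgf}
\sum_{n=0}^\infty P_n(x;\ph)t^n=(1-te^{\I\ph})^{-\beta/2+\I x}(1-te^{-\I\ph})^{-\beta/2-\I x}.
\end{equation}
They are orthogonal on $\R$ with respect to
\begin{equation}\label{eqweight}
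W_\ph(x)=e^{(2\ph-\pi)x}\,|\Gamma(\beta/2+\I x)|^2,\qquad\int_\R W_\ph(x)\,dx=\frac{2\pi\,\Gamma(\beta)}{(2\sin\ph)^\beta}.
\end{equation}
Since $W_\ph$ decays exponentially, they are complete in $L^2(W_\ph)$.

For $m\ge3$ and $\ph_1,\ldots,\ph_m,\psi\in(0,\pi)$ we consider
\begin{equation}\label{eqI}
I(\n)=\int_\R\prod_{j=1}^mP_{n_j}(x;\ph_j)\,W_\psi(x)\,dx\Big/\int_\R W_\psi(x)\,dx .
\end{equation}
If $t$ is real and $1-te^{-\I\ph}=\varrho e^{\I\theta}$, then the right-hand side of \eqref{eqMPgf} is $\varrho^{-\beta}e^{2\theta x}$. Thus \eqref{eqweight} gives, for small real $t_j$,
\begin{equation}\label{eqIgf}
\sum_{\n}I(\n)\bt^{\n}=p^{-\beta},\qquad p=\frac1{\sin\psi}\operatorname{Im}\Bigl(e^{\I\psi}\prod_{j=1}^m(1-t_je^{-\I\ph_j})\Bigr).
\end{equation}
Put
\begin{equation}\label{eqdla}
d_j=\frac{\sin(\psi-\ph_j)}{\sin\psi},\qquad\la_j=\frac{\sin\ph_j}{\sin\psi}.
\end{equation}
Then $1-t_je^{-\I\ph_j}=(1-d_jt_j)-\la_jt_je^{-\I\psi}$. For $m=3$ it follows that $p$ has the form \eqref{eqp} with these $d_i$ and with
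\begin{equation}\label{eqMP3}
s_i=\la_j\la_k,\qquad\tau=-2\la_1\la_2\la_3\cos\psi .
\end{equation}

\subsection{The critical angle}
Let $\Delta$ be the simplex of all $\bo\in[0,\pi]^m$ with $\omega_1+\cdots+\omega_m=\pi$. We define
\begin{gather}
H_j(\omega)=\arccos(\cos\ph_j\cos\omega),\qquad
\Theta(\bo)=\frac12\Bigl(\pi+\sum_{j=1}^m\bigl(\ph_j-H_j(\omega_j)\bigr)\Bigr),\label{eqTheta}\\
\Psi=\Psi(\ph_1,\ldots,\ph_m)=\max_{\bo\in\Delta}\Theta(\bo).\label{eqPsi}
\end{gather}
Condition \eqref{eqMPcond} says that $\psi\ge\Psi$. At the vertex $\omega_j=\pi$ of $\Delta$ we have $\Theta=\ph_j$, so $\Psi\ge\max_j\ph_j$.

Call a point $\br\in[0,\infty)^m$ an \emph{obstruction} if $p(u\br)$ is positive for $0\le u\le1$ and vanishes for some $u\in[-1,0)$.
By Lemma~\ref{lemPri}, no obstruction exists when $p^{-\beta}\succeq0$.

\begin{lem}\label{lemobs}
The polynomial $p$ in \eqref{eqIgf} has an obstruction if $\psi<\Psi$, and it has none if $\psi>\Psi$.
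\end{lem}

\begin{proof}
For $t\ge0$ let
\[
\theta_j^+=\arg(1-te^{-\I\ph_j})\in[0,\pi-\ph_j),\qquad\theta_j^-=-\arg(1+te^{-\I\ph_j})\in[0,\ph_j).
\]
Both are increasing functions of $t$. With $t=r_j$ in the $j$th factor, $p(\br)$ has the sign of $\sin(\psi+\sum_j\theta_j^+)$, and $p(-\br)$ has the sign of $\sin(\psi-\sum_j\theta_j^-)$.
Hence $\br$ is an obstruction if and only if
\begin{equation}\label{eqobs}
\sum_j\theta_j^+<\pi-\psi\quad\text{and}\quad\sum_j\theta_j^-\ge\psi .
\end{equation}

The angles $\omega_j=\theta_j^++\theta_j^-$ and $\theta_j^+-\theta_j^-+\ph_j$ lie in $[0,\pi)$. They are the arguments of
\[
1-t^2+2\I t\sin\ph_j\qquad\text{and}\qquad(1-t^2)\cos\ph_j+\I(1+t^2)\sin\ph_j ,
\]
and these two numbers have the same modulus. Comparing real parts we get $\theta_j^+-\theta_j^-+\ph_j=H_j(\omega_j)$.
As $t$ runs through $[0,\infty)$, the angle $\omega_j$ runs through $[0,\pi)$. So we may regard
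\[
\theta_j^\pm=\tfrac12\bigl(\omega_j\pm(H_j(\omega_j)-\ph_j)\bigr)
\]
as continuous increasing functions of $\omega_j\in[0,\pi]$. For $\bo\in\Delta$ we have
\[
\sum_j\theta_j^-=\Theta(\bo),\qquad\sum_j\theta_j^+=\pi-\Theta(\bo).
\]

If $\psi<\Psi$, there is an interior point $\bo$ of $\Delta$ with $\Theta(\bo)>\psi$, and it satisfies \eqref{eqobs}.
Conversely, let \eqref{eqobs} hold. If $\sum_j\omega_j\le\pi$, we increase the $\omega_j$ until we reach $\Delta$, and the second inequality persists.
If $\sum_j\omega_j>\pi$, we decrease them until we reach $\Delta$, and the first inequality persists. In both cases $\Psi\ge\psi$.
\end{proof}

To evaluate $\Psi$ we use a classical fact, see \cite[Theorem~1]{KSS}. Positive numbers $T_1,\ldots,T_m$ are the sides of a convex polygon inscribed in a circle
if and only if each is less than the sum of the others, and the polygon is then unique. In other words, under this condition, and only then, there are a number $\rho>0$
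and an interior point $\bo$ of $\Delta$ such that
\begin{equation}\label{eqcyclic}
T_j=\rho\sin\omega_j,\qquad1\le j\le m,
\end{equation}
and they are unique. Here $\rho$ is the diameter of the circle, and the $2\omega_j$ are the central angles.

\begin{lem}\label{lempolygon}
Let all $\ph_j<\pi/2$, and put $T_j=\tan\ph_j$.
\begin{enumerate}
\item[(a)] If some $T_i$ is at least the sum of the other $T_j$, then $\Psi=\ph_i$.
\item[(b)] Otherwise $\Psi=\Theta(\bo)$, where $\bo$ is given by \eqref{eqcyclic}.
\end{enumerate}
\end{lem}

\begin{proof}
We must minimize $\sum_jH_j(\omega_j)$ on $\Delta$. The derivative
\[
H_j'(\omega)=\frac{\sin\omega}{\sqrt{T_j^2+\sin^2\omega}}
\]
vanishes at $0$ and is positive on $(0,\pi)$. If $\omega_i=0$ and $0<\omega_j<\pi$, we can lower the sum by increasing $\omega_i$ at the expense of $\omega_j$.
So a minimum point is either a vertex or an interior point. At an interior minimum all the $H_j'(\omega_j)$ are equal, which is \eqref{eqcyclic}.
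In case (a) this is impossible, so the minimum is at a vertex and $\Psi=\max_j\ph_j=\ph_i$.

In case (b), consider the vertex $\omega_i=\pi$ and put $S=\sum_{j\ne i}T_j>T_i$. Move to the point with $\omega_j=\ep T_j$ for $j\ne i$ and $\omega_i=\pi-\ep S$.
The sum changes by $\frac12\ep^2S(1-S/T_i)+O(\ep^4)$, which is negative for small $\ep$. Hence the minimum is at an interior point.
\end{proof}

\begin{lem}\label{lemcut}
Let $m\ge4$ and $\pi/2>\ph_1\ge\cdots\ge\ph_m$. Then there is $\ph\in(0,\pi/2)$ such that
\begin{equation}\label{eqcut}
\Psi(\ph_1,\ldots,\ph_m)=\Psi(\ph_{m-1},\ph_m,\ph)+\Psi(\ph_1,\ldots,\ph_{m-2},\ph)-\ph .
\end{equation}
\end{lem}

\begin{proof}
In case (a) of Lemma~\ref{lempolygon} we take $\tan\ph=T_{m-1}+T_m$. By that lemma, the three values of $\Psi$ in \eqref{eqcut} are $\ph_1$, $\ph$ and $\ph_1$.

In case (b) we cut the polygon along a diagonal. Put $\omega=\omega_{m-1}+\omega_m$ and $\tan\ph=\rho\sin\omega$.
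Then \eqref{eqcyclic} holds for $(\ph_{m-1},\ph_m,\ph)$ with the angles $(\omega_{m-1},\omega_m,\pi-\omega)$,
and for $(\ph_1,\ldots,\ph_{m-2},\ph)$ with the angles $(\omega_1,\ldots,\omega_{m-2},\omega)$.
So Lemma~\ref{lempolygon}(b) evaluates all three values of $\Psi$. Formula \eqref{eqcut} now follows from \eqref{eqTheta} and
\[
\arccos(\cos\ph\cos\omega)+\arccos\bigl(\cos\ph\cos(\pi-\omega)\bigr)=\pi .\qedhere
\]
\end{proof}

\subsection{The positivity theorem}

\begin{thm}\label{thmMP}
Let $\beta\ge2$. Then $I(\n)\ge0$ for all $\n$ if and only if $\psi\ge\Psi(\ph_1,\ldots,\ph_m)$.
This condition is necessary for every $\beta>0$. For each $\beta<2$ there are parameters, with $m=3$, for which it is not sufficient.
\end{thm}

\begin{proof}
The necessity follows from Lemmas~\ref{lemPri} and \ref{lemobs}. We prove the sufficiency in four steps.

\emph{Step 1: three factors.} Since $I(\n)$ is continuous in $\psi$, we may assume that $\psi>\Psi$. Then all $d_i>0$ by \eqref{eqdla}.
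By \eqref{eqMP3}, all $s_i>0$ and $\tau>-2\sqrt{s_1s_2s_3}$. If \eqref{eqcrit} failed, we would have $\gamma>\pi$, and after a rescaling Lemma~\ref{lemwitness}(b) would give an obstruction.
This contradicts Lemma~\ref{lemobs}. Hence Theorem~\ref{thm3} applies.

\emph{Step 2: gluing.} Let $m\ge4$, and let $\ph,\psi_1,\psi_2\in(0,\pi)$ satisfy
\begin{equation}\label{eqglue}
\psi_1+\psi_2-\ph=\psi,\qquad0<2\psi_1-\ph<\pi,\qquad0<2\psi_2-\ph<\pi .
\end{equation}
Assume that the integrals \eqref{eqI} are all nonnegative for the parameters $(\ph_{m-1},\ph_m,\ph;\psi_1)$ and for the parameters $(\ph_1,\ldots,\ph_{m-2},\ph;\psi_2)$.
We claim that they are then nonnegative for $(\ph_1,\ldots,\ph_m;\psi)$. Put
\[
f(x)=e^{2(\psi_1-\ph)x}\prod_{j=m-1}^mP_{n_j}(x;\ph_j),\qquad g(x)=e^{2(\psi_2-\ph)x}\prod_{j=1}^{m-2}P_{n_j}(x;\ph_j).
\]
The functions $f^2W_\ph$ and $g^2W_\ph$ are polynomials times $W_{2\psi_1-\ph}$ and $W_{2\psi_2-\ph}$. So $f$ and $g$ belong to $L^2(W_\ph)$.
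By assumption, both have nonnegative coefficients in the orthogonal basis $\{P_n(x;\ph)\}$.
Parseval's formula gives $\int_\R fgW_\ph\,dx\ge0$, and by \eqref{eqglue} this integral is a positive multiple of $I(\n)$.

\emph{Step 3: the case $\psi\ge\pi/2$.} Here we need only $\psi\ge\max_j\ph_j$, and $\beta>0$ may be arbitrary.
For $m=3$ we have $d_i\ge0$ and $\tau\ge0$, so Lemma~\ref{lemeasy}(a) applies. For larger $m$ we use induction and Step~2 with $\ph=\psi_1=\psi_2=\psi$.

\emph{Step 4: the case $\psi<\pi/2$.} Now all $\ph_j<\pi/2$. We use induction on $m$, starting from Step~1. For $m\ge4$, order the $\ph_j$ and choose $\ph$ as in Lemma~\ref{lemcut}, and put
\[
\psi_2=\Psi(\ph_1,\ldots,\ph_{m-2},\ph),\qquad\psi_1=\psi+\ph-\psi_2 .
\]
By \eqref{eqcut}, $\psi_1\ge\Psi(\ph_{m-1},\ph_m,\ph)$. In particular both $\psi_1$ and $\psi_2$ are at least $\ph$, and so both are at most $\psi<\pi/2$.
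Thus \eqref{eqglue} holds. The two assumptions of Step~2 hold by Step~1 and by the induction hypothesis. This proves the sufficiency.

Finally, the polynomial in Remark~\ref{remsharp} has $d_i=\delta$, $s_i=1+\delta^2$ and $\tau=2\delta^3-6\delta$, so $|\tau|<2\sqrt{s_1s_2s_3}$ for small $\delta$.
Choose $\psi$ with $-2\cos\psi=\tau/\sqrt{s_1s_2s_3}$. The quotient $\sin(\psi-\ph)/\sin\ph$ takes every positive value for $0<\ph<\psi$.
By \eqref{eqdla} and \eqref{eqMP3}, this polynomial is therefore a rescaling of one of the polynomials \eqref{eqIgf}.
Since $p^{-2}\succeq0$, its parameters satisfy $\psi\ge\Psi$. The last assertion now follows from Remark~\ref{remsharp}.
\end{proof}

When all $\ph_j$ are equal to $\ph<\pi/2$, the polygon is regular, and the condition of Theorem~\ref{thmMP} reads
\[
2\psi\ \ge\ \pi+m\ph-m\arccos\Bigl(\cos\ph\,\cos\frac\pi m\Bigr).
\]

\begin{rem}
Case (b) of Lemma~\ref{lempolygon} has a meaning in the hyperbolic plane. In a circle of radius $\operatorname{arcsinh}\rho$, inscribe the polygon with central angles $2\omega_j$.
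Its sides $\ell_j$ satisfy $\sinh(\ell_j/2)=\tan\ph_j$. The triangle formed by the center and the $j$th side has base angles $\pi/2-H_j(\omega_j)$, so its signed area is $2(H_j(\omega_j)-\omega_j)$.
Therefore the condition $\psi\ge\Psi$ can be written as
\[
\ph_1+\cdots+\ph_m\le2\psi+\tfrac12\,(\text{area of the polygon}).
\]
The Laguerre polynomials arise when $\ph_j=\la_j\psi$ and $\psi\to0$. The area is then of second order, and the condition $\la_1+\cdots+\la_m\le2$ appears in the limit.
\end{rem}

\begin{rem}
Consider the matrix with entries $a_{jj}=d_j$, and $a_{jk}=-\la_je^{\I\psi}$ for $j<k$, $a_{jk}=-\la_je^{-\I\psi}$ for $j>k$.
By \cite[Lemma~9.2]{IKZ}, the polynomial $p$ in \eqref{eqIgf} equals $\det(\delta_{jk}-t_ja_{jk})$.
In the notation of Remark~\ref{remperm}, the $\beta$-extension of MacMahon's Master theorem \cite{FZ} shows that $n_1!\cdots n_m!\,I(\n)$ equals
\[
\sum_w\beta^{\cyc(w)}\cos\bigl(\psi(\exc(w)-\drop(w))\bigr)\prod_{j=1}^md_j^{f_j(w)}(-\la_j)^{n_j-f_j(w)},
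\]
where $\exc(w)$ and $\drop(w)$ count the objects that move to a later box and to an earlier box. For $\beta\ge2$, Theorem~\ref{thmMP} says exactly when all these sums are nonnegative.
If every $\ph_j$ equals $\psi$, only derangements contribute, and we obtain the linearization coefficients of \cite{Zen} and \cite[\S6]{IKZ} in a different normalization.
\end{rem}

\section{Szeg\H{o}'s rational function revisited}

After a rescaling, Szeg\H{o}'s function is the case $(a,b)=(3/4,0)$ of
\begin{equation}\label{eqh}
h_{a,b}=\frac1{1-e_1+ae_2+be_3}.
\end{equation}
The case $(a,b)=(0,4)$ is that of Askey and Gasper. Straub \cite[Conjecture~1]{Str} conjectured that $h_{a,b}$ has positive coefficients if and only if
\begin{equation}\label{eqStraub}
a\le1,\qquad b<6(1-a),\qquad b\le2-3a+2(1-a)^{3/2},
\end{equation}
and he proved positivity on the curve $b=2-3a+2(1-a)^{3/2}$ for $0\le a<1$.
Straub and Zudilin \cite[Conjecture~3.2]{SZ} conjectured further that, for $a\le1$, positivity is decided by the diagonal coefficients.
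Here $\beta=1$, so Corollary~\ref{corsym} does not apply. For $a<0$ we can still compare $h_{a,b}$ with the case $\beta=2$.

Let $A=-a>0$, and let $G_k$ be the polynomial $G_k^2$ of \eqref{eqG} with $d_i=1$ and $A_i=A$. Thus $Y=e_1+Ae_2$, $\sigma^2=9A$, and $G_k\succeq0$ by Lemma~\ref{lemkey}.

\begin{lem}\label{lemfinite}
Let $K\ge0$ be an integer and $0<b\le9A(K+2)/(K+3)$. Then a monomial can have a negative coefficient in $h_{-A,b}$ only if it occurs in $e_3G_k$ for some $k<K$.
In particular, its degree is at most $2K+1$.
\end{lem}

\begin{proof}
Put $v=be_3$ and $y=9A/b-1\ge1/(K+2)$. Write
\[
\frac1{1-Yz+vz^2}=\sum_{N=0}^\infty U_Nz^N,
\]
so that $h_{-A,b}=\sum_NU_N$. Multiplying by $z$ and differentiating, we obtain
\begin{equation}\label{eqU}
\sum_{N=0}^\infty(N+1)U_Nz^N=\frac{1-vz^2}{(1-Yz+vz^2)^2}.
\end{equation}

Define power series $g(\xi)$ and $f(\xi)$ by
\begin{equation}\label{eqg}
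g=\xi(1+yg)\bigl(1+(1+y)g\bigr),\qquad g(0)=0,\qquad f=1+yg .
\end{equation}
Then $(1+\xi)f=1+(1+y)\xi f^2$. Since $(1+y)v=9Ae_3$, for $\xi=vz^2$ this gives
\[
1-Y\,zf+9Ae_3\,(zf)^2=f\cdot(1-Yz+vz^2).
\]
By \eqref{eqG}, the right-hand side of \eqref{eqU} therefore equals $\sum_kG_kz^k(1-\xi)f^{k+2}$. Comparing powers of $z$ and summing over $N$, we find
\begin{equation}\label{eqexp}
h_{-A,b}=\sum_{k,j\ge0}\frac{q_{k,j}}{k+2j+1}\,(be_3)^jG_k,\qquad\text{where}\quad\sum_{j\ge0}q_{k,j}\xi^j=(1-\xi)f(\xi)^{k+2}.
\end{equation}

By \eqref{eqg} we have $g\succeq0$ and
\[
(1-\xi)g=\xi\bigl(1+2yg+y(1+y)g^2\bigr)\succeq0 .
\]
Hence $(1-\xi)g^l\succeq0$ for all $l\ge1$. The expansion
\[
(1-\xi)f^{k+2}=1-\xi+\sum_{l\ge1}\binom{k+2}ly^l(1-\xi)g^l
\]
now shows that $q_{k,j}\ge0$ for $j\ne1$, and that $q_{k,1}=(k+2)y-1$. This last number is nonnegative for $k\ge K$.
So the only terms of \eqref{eqexp} that can be negative are those with $j=1$ and $k<K$. Finally, $G_k$ has degree at most $2k$.
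\end{proof}

\begin{thm}\label{thmStraub}
Let $a\le-5$. Then $h_{a,b}$ has positive coefficients if and only if $b<6(1-a)$.
Hence the conjectures of Straub and of Straub and Zudilin stated above are true for $a\le-5$.
\end{thm}

\begin{proof}
Let $c(\n)$ be the coefficient of $\bt^{\n}$ in $h_{-A,b}$. Expanding the geometric series gives
\begin{align*}
c(1,1,1)&=6+6A-b,\\
c(2,1,1)&=12+15A+2A^2-2b,\\
c(2,2,1)&=30+48A+15A^2-(6+2A)b .
\end{align*}
The first formula shows that $b<6(1+A)$ is necessary, even for the positivity of the diagonal.

Now let $b=b_0=6(1+A)$. Since $A\ge5$ we have $b_0\le36A/5$, so Lemma~\ref{lemfinite} applies with $K=2$. As $G_0=1$ and $G_1=2(e_1+Ae_2)$,
only the three coefficients above, up to symmetry, can be negative. For $b=b_0$ they are $0$, $2A^2+3A$ and $3A^2-6$. Thus $h_{-A,b_0}\succeq0$.

If $b=b_0-\ep$ with $\ep>0$, then \eqref{eqlowerb} gives
\[
h_{-A,b}=\sum_{l\ge0}(\ep e_3)^l\,h_{-A,b_0}^{\,l+1},
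\]
and every term has nonnegative coefficients. Given $\n$, we may assume that $n_3$ is its smallest entry. The term with $l=n_3$ contributes to $c(\n)$ the number $\ep^l$ times a coefficient of
$(1-t_1-t_2-At_1t_2)^{-l-1}$, which is positive. So $c(\n)>0$.
For $a\le-5$ the third inequality in \eqref{eqStraub} follows from the second, and the proof is complete.
\end{proof}

\begin{rem}
If $a<-2$, then $6(1-a)<9A$, so Lemma~\ref{lemfinite} applies to $b=6(1-a)$ with some finite $K$. For each such $a$, Straub's conjecture is thereby reduced to the nonnegativity of finitely many explicit coefficients.
We have not proved the conjecture for $-5<a<0$.
\end{rem}

\section{Proof of Lemma~\ref{lemkey}: Gegenbauer polynomials on a torus}\label{seckey}

The Gegenbauer polynomials are defined by $(1-2xz+z^2)^{-\beta}=\sum_NC_N^\beta(x)z^N$. We need two classical formulas.
The first is Gegenbauer's connection formula \cite[\S7.1]{AAR},
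\begin{equation}\label{eqconn}
C_N^\beta(x)=\sum_{0\le j\le N/2}\frac{(\beta-2)_j\,(\beta)_{N-j}\,(N-2j+2)}{j!\,(2)_{N-j+1}}\;C^2_{N-2j}(x),
\end{equation}
whose coefficients are nonnegative for $\beta\ge2$. The second is the addition theorem on the unit sphere $S^5$ of $\R^6$ \cite[\S9.6]{AAR}:
\begin{equation}\label{eqadd}
C_N^2(\xi\cdot\eta)=\sum_lS_{N,l}(\xi)\,S_{N,l}(\eta),\qquad\xi,\eta\in S^5,
\end{equation}
where the $S_{N,l}$ form a suitably normalized real orthogonal basis of the spherical harmonics of degree $N$.

\begin{prop}\label{proptorus}
Let $\beta\ge2$, and let $c_1,c_2,c_3$ be nonnegative numbers with sum $1$. Then the Laurent polynomial
\[
\Phi(y_1,y_2,y_3)=C_N^\beta\Bigl(\frac12\sum_{i=1}^3c_i\bigl(y_i+y_i^{-1}\bigr)\Bigr)
\]
has nonnegative coefficients.
\end{prop}

\begin{proof}
By \eqref{eqconn} it suffices to take $\beta=2$. For $\theta\in[0,2\pi]^3$ let
\[
\xi(\theta)=\bigl(\sqrt{c_i}\cos\theta_i,\ \sqrt{c_i}\sin\theta_i\bigr)_{1\le i\le3}\in S^5 .
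\]
Then $\xi(\theta)\cdot\xi(\theta')=\sum_ic_i\cos(\theta_i-\theta_i')$. The coefficient of $y_1^{\nu_1}y_2^{\nu_2}y_3^{\nu_3}$ in $\Phi$ is therefore
\[
\frac1{(2\pi)^6}\iint C_N^2\bigl(\xi(\theta)\cdot\xi(\theta')\bigr)e^{-\I\nu\cdot(\theta-\theta')}\,d\theta\,d\theta'
=\sum_l\Bigl|\frac1{(2\pi)^3}\int S_{N,l}(\xi(\theta))e^{-\I\nu\cdot\theta}\,d\theta\Bigr|^2,
\]
where we used \eqref{eqadd}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemkey}]
The coefficients of $G_N^\beta$ are continuous in the $d_i$ and $A_i$, so we may assume that these are positive. Let $t_1,t_2,t_3>0$, and put
\[
v=\sigma^2t_1t_2t_3,\qquad c_i=\frac{\sqrt{d_iA_i}}\sigma,\qquad y_i=\sqrt{\frac{d_it_i}{A_it_jt_k}} .
\]
Then $c_1+c_2+c_3=1$, and $d_it_i+A_it_jt_k=c_i\sqrt v\,(y_i+y_i^{-1})$. By \eqref{eqY} and \eqref{eqG},
\[
G_N^\beta=v^{N/2}\,C_N^\beta\Bigl(\frac Y{2\sqrt v}\Bigr)=v^{N/2}\,\Phi(y_1,y_2,y_3).
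\]
By Proposition~\ref{proptorus}, the right-hand side is a linear combination, with nonnegative coefficients, of Laurent monomials in $\sqrt{t_1},\sqrt{t_2},\sqrt{t_3}$.
Distinct monomials are linearly independent as functions on $(0,\infty)^3$. Hence the coefficients of the polynomial $G_N^\beta$ are nonnegative.
\end{proof}

\begin{rem}
Proposition~\ref{proptorus} is a direct consequence of the positive definiteness of Gegenbauer polynomials on spheres, as studied by Schoenberg \cite{Sch}.
The use of addition theorems to prove positivity of Laguerre integrals goes back to Szeg\H{o} \cite{Sze} and Koornwinder \cite{Koo}.
The threshold $\beta=2$ also occurs, in a different setting, for the Lorentz quadratic form in six variables in \cite{SS}.
The point of the proof above is that the six monomials $t_i$ and $t_jt_k$ form three pairs with the same product $t_1t_2t_3$.
\end{rem}

\end{document}
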